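\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\Comb}{\mathrm{Comb}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}

\title[Collisions on combs with a planar base: a short proof]{A short proof of the phase transition for collisions on comb graphs with a planar base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Ambroggio, Nitzschner and Scali determined the growth rate of the teeth at which two independent random walks on a comb graph cease to collide infinitely often, when the base is $\bZ^2$, a pre-fractal graph, or a supercritical planar percolation cluster. We give a single short proof of their three theorems. It rests on a criterion for the finite collision property, valid over any base of bounded degree, which compares the number of short teeth with the volume of resistance balls around the origin. No off-diagonal heat kernel bound, exit time estimate or concentration inequality is needed.
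\end{abstract}
\maketitle

\section{Introduction}
\label{sec:Intro}

This article concerns the number of meetings of two independent discrete-time simple random walks $X$ and $Y$ on a comb graph. A \textit{collision} is a time $n$ with $X_n = Y_n$. A graph has the \textit{finite} (resp.~\textit{infinite}) \textit{collision property} if, from every common starting point, the number of collisions is almost surely finite (resp.~infinite). \medskip

Let $\tilde G = (\tilde V,\tilde E)$ be an infinite connected graph of bounded degree with origin $o$, and let $f : \tilde V \to \bN = \{0,1,\dots\}$. The graph $\Comb(\tilde G,f)$ is obtained by attaching a path of length $f(v)$, called a \textit{tooth}, to each vertex $v$ of the \textit{base} $\tilde G$. Its vertex set is
\begin{equation}
V \coloneqq \{(v,h) \in \tilde V \times \bN \, : \, h \le f(v)\},
\end{equation}
and we identify $v$ with $(v,0)$. De Ambroggio, Nitzschner and Scali~\cite{DNS} proved that
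\begin{equation}
\label{eq:Intro-2d}
\begin{minipage}{0.8\textwidth}
over $\bZ^2$, teeth of length $\lfloor \log^\gamma(\|v\|_\infty \vee 1) \rfloor$ give the infinite collision property for $0<\gamma \le 1$ and the finite one for $\gamma > 1$.
\end{minipage}
\end{equation}
The range $\gamma \le 1$ is due to Barlow, Peres and Sousi~\cite{BPS}, who had asked about $\gamma>1$. It is also shown in~\cite{DNS} that
\begin{equation}
\label{eq:Intro-perc}
\begin{minipage}{0.8\textwidth}
the same holds almost surely over the infinite cluster of supercritical bond percolation on $\bZ^2$, conditioned to contain the origin,
\end{minipage}
\end{equation}
and that
\begin{equation}
\label{eq:Intro-fractal}
\begin{minipage}{0.8\textwidth}
over a base with volume exponent $\alpha$ and resistance exponent $\beta-\alpha>0$, teeth of length $\lfloor d_{\tilde G}(o,v)^\gamma \rfloor$ give the infinite collision property for $0<\gamma \le \beta-\alpha$ and the finite one for $\gamma > \beta-\alpha$.
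\end{minipage}
\end{equation}

We reprove all three results at full strength, in Theorems~\ref{theo:fractal}, \ref{theo:2d} and~\ref{theo:perc}. In each case the difficult half is the finite collision property. We deduce it from Theorem~\ref{theo:criterion}, which states that
\begin{equation}
\label{eq:Intro-criterion}
\begin{minipage}{0.8\textwidth}
a comb has the finite collision property if, for some $\varepsilon>0$ and all large $r$, the teeth shorter than $r^{1+\varepsilon}$ all stand in the (finite) resistance ball of radius $r$ around $o$ in the base, and occupy at most a fraction $r^{-2\varepsilon}$ of it.
\end{minipage}
\end{equation}

\textbf{Related work.} Krishnapur and Peres~\cite{KP} discovered the finite collision property of combs with infinite teeth. Over the base $\bZ$, the transition for polynomial profiles was located in~\cite{BPS}. For the profile $|v|\log^\kappa(|v| \vee 1)$ over $\bZ$, Chen and Chen~\cite{CC} proved the finite collision property when $\kappa>2$, and De Ambroggio, Ng, Nitzschner and Scali~\cite{DNNS} recently showed that this is sharp.

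The only earlier proofs of the finite phase in \eqref{eq:Intro-2d}--\eqref{eq:Intro-fractal} that we know of, apart from the case of $\bZ$, are those of~\cite{DNS}. Following~\cite{BPS}, they bound the heat kernel of the comb from the origin to every vertex at every time. This takes large deviation bounds for exit times and hitting time estimates in the teeth. In addition, it takes a regularization of spheres for fractals, concentration of the time spent in the teeth for $\bZ^2$, and the quenched Gaussian bounds of~\cite{Barlow} for percolation. None of these is used here. \medskip

\textbf{Strategy of the proof.} A collision at height $h$ in a tooth comes with about $h$ others, so it suffices to count it with weight $1/(h+1)$. This observation goes back to~\cite{KP,BPS} and is also used in~\cite{DNS}; Lemma~\ref{lem:reduction} is a last-exit version of it.

We depart from these works by treating the weighted count at time $n$ as a quadratic form in the heat kernel, instead of estimating it vertex by vertex. On teeth longer than $L$, the one-dimensional Sobolev inequality bounds this form by $C(\log L)/L$ times the squared $\ell^2$-norm, plus a multiple of the Dirichlet energy. On the few remaining teeth we compare the kernel with its value at $o$ (Lemma~\ref{lem:teeth}). The norm, the energy and the value at $o$ are all controlled by the return probabilities to $o$. Thus one bound on the Green kernel at $o$ finishes the proof (Lemma~\ref{lem:time}). That lemma is a variant of the volume and resistance method of Barlow, Coulhon and Kumagai~\cite{BCK}, see also~\cite{KM}. The device of adding two consecutive heat kernels to remove parity comes from the same literature.

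Besides textbook facts on electrical networks, we quote the criterion of~\cite{BPS} and a resistance bound from~\cite{BCK}, both only for the infinite phase, and the resistance bound of Abe~\cite{Abe}, for both phases over percolation clusters. All three are also inputs of~\cite{DNS}. No result of~\cite{DNS} is used. \medskip

\textbf{Organization and conventions.} Section~\ref{sec:Notation} fixes notation. Section~\ref{sec:Criterion} contains the proof of~\eqref{eq:Intro-criterion}, and Sections~\ref{sec:Fractal}--\ref{sec:Perc} apply it to the three families of bases. The letters $c,C$ stand for positive constants whose values may vary. They may depend on the comb and on $\varepsilon$, but never on a scale, a time or a test function.

\section{Notation and standard facts on random walks}
\label{sec:Notation}

Throughout, $G = (V,E)$ is the graph $\Comb(\tilde G,f)$, and $\bP_x$ and $\bP_{x,y}$ are the laws of one walk and of two independent walks on $G$. We refer to~\cite{Barbook,LP} for background. \medskip

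\textbf{Effective resistance.} For $\varphi : V \to \mathbb{R}$ let $\cE(\varphi) \coloneqq \sum_{\{x,y\} \in E} (\varphi(x)-\varphi(y))^2$. The effective resistance between $x$ and a non-empty set $A \not\ni x$ is given by
\[
R(x,A)^{-1} \coloneqq \inf\{\cE(\varphi) \, : \, \varphi(x) = 1, \ \varphi|_A = 0\},
\]
and $R(x,A) \coloneqq 0$ if $x \in A$. The function $R(x,y) \coloneqq R(x,\{y\})$ is a metric, and by definition
\begin{equation}
\label{eq:Res}
(\varphi(x)-\varphi(y))^2 \le R(x,y)\,\cE(\varphi).
\end{equation}
We write $\tilde R$ for the resistance in $\tilde G$. Dead ends carry no current, so the series law gives
\begin{equation}
\label{eq:Series}
R((v,h),A) = h + \tilde R(v,A), \qquad \varnothing \neq A \subseteq \tilde V.
\end{equation}

\textbf{The heat kernel.} The transition operator $P$ of the walk is a self-adjoint contraction for the inner product $\langle \varphi,\psi \rangle \coloneqq \sum_{x} \varphi(x)\psi(x)\deg(x)$, whose norm we denote by $\|\cdot\|$. For finitely supported $\varphi$ one has $\cE(\varphi) = \langle \varphi,(I-P)\varphi \rangle$. Set
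\[
q_n(x) \coloneqq \frac{\bP_o(X_n = x)}{\deg(x)}, \qquad a_n \coloneqq q_{2n}(o), \qquad u_n \coloneqq q_n + q_{n+1}.
\]
Then $q_{n+1} = Pq_n$ and $\langle q_m,q_n \rangle = q_{m+n}(o)$. In particular, $a_n = \|q_n\|^2$ is non-increasing. Moreover,
\begin{equation}
\label{eq:Three}
\|u_n\|^2 \le 4a_n, \qquad u_n(o) \le 2a_{\lfloor n/2 \rfloor}, \qquad \cE(u_n) \le 2(a_n - a_{n+1}).
\end{equation}
The first two bounds follow from the Cauchy--Schwarz inequality. For the third, $(1+s)^2(1-s) \le 2(1-s^2)$ on $[-1,1]$, and hence
\[
\cE(u_n) = \langle q_n,(I+P)^2(I-P)q_n \rangle \le 2\langle q_n,(I-P^2)q_n \rangle = 2(a_n-a_{n+1}).
\]

\textbf{The Green kernel criterion.} For finite $D$, the Green kernel killed outside $D$ equals $R(x,D^c)$ at $(x,x)$. In these terms, \cite[Theorem 3.1]{BPS} gives the following.
\begin{equation}
\label{eq:BPS}
\begin{minipage}{0.8\textwidth}
A recurrent graph has the infinite collision property if it is the increasing union of finite sets $D_k \ni o$ with $R(x,D_k^c) \le C R(o,D_k^c)$ for all $k$ and all $x \in D_k$.
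\end{minipage}
\end{equation}
We record its form for combs. Let $|v|$ denote the graph distance $d_{\tilde G}(o,v)$ in Section~\ref{sec:Fractal}, and $\|v\|_\infty$ in Sections~\ref{sec:2d} and~\ref{sec:Perc}, where $\tilde G$ is a subgraph of $\bZ^2$ and $o=0$. Put $B_k \coloneqq \{v \in \tilde V : |v| \le k\}$ and $B_k^c \coloneqq \tilde V \setminus B_k$.

\begin{lem}
\label{lem:infinite}
Suppose that $\tilde R(o,B_k^c) \to \infty$, and that $f(v) + \tilde R(o,v) \le C \tilde R(o,B_k^c)$ for all integers $k \ge 1$ and all $v \in B_{k+1}$. Then $G$ has the infinite collision property.
\end{lem}

\begin{proof}
Let $D_k \coloneqq \{(v,h) \in V : v \in B_k\}$. By~\eqref{eq:Series}, $R(o,D_k^c) = \tilde R(o,B_k^c) \to \infty$, so $G$ is recurrent. Pick $w \in B_{k+1} \setminus B_k$. For $(v,h) \in D_k$,
\[
R((v,h),D_k^c) \le h + \tilde R(v,w) \le f(v) + \tilde R(o,v) + \tilde R(o,w) \le 2C R(o,D_k^c),
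\]
and~\eqref{eq:BPS} applies.
\end{proof}

\section{Collisions on combs with few short teeth}
\label{sec:Criterion}

In this section the base is any infinite connected graph of bounded degree. Its resistance balls and the sets of vertices carrying short teeth are
\begin{equation}
K(r) \coloneqq \{v \in \tilde V : \tilde R(o,v) \le r\}, \qquad S(L) \coloneqq \{v \in \tilde V : f(v) < L\}.
\end{equation}

\begin{thm}
\label{theo:criterion}
Suppose that there is $\varepsilon>0$ such that, for all large $r$, the set $K(r)$ is finite and
\begin{equation}
\label{eq:ST}\tag{ST}
S(r^{1+\varepsilon}) \subseteq K(r), \qquad |S(r^{1+\varepsilon})| \le r^{-2\varepsilon}|K(r)|.
\end{equation}
Then $\Comb(\tilde G,f)$ has the finite collision property.
\end{thm}

The proof consists of three lemmas, and is organized around the quadratic form
\begin{equation}
W(\varphi) \coloneqq \sum_{(v,h) \in V} \frac{\varphi(v,h)^2}{h+1}.
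\end{equation}

\subsection{Reduction to a weighted sum}

\begin{lem}
\label{lem:reduction}
If $\sum_{n} W(q_n) < \infty$, then $G$ has the finite collision property.
\end{lem}

\begin{proof}
Let $\sigma_n$ be the first time $m \ge n$ at which $X_m$ or $Y_m$ lies in the base. It is almost surely finite, since the teeth are finite. Call a collision $n$ \textit{final} if there is no collision in $(n,\sigma_n]$. For any collision $n$, the last collision in $[n,\sigma_n]$ is final. So if there are finitely many final collisions, there are finitely many collisions. We claim that, for $x = (v,h)$,
\begin{equation}
\label{eq:Final}
\bP_{x,x}(\text{the collision at time $0$ is final}) \le \frac{4}{h+1}.
\end{equation}

We may assume $h \ge 1$. The collision is not final unless the first step takes the walks to heights $h-1$ and $h+1$. Restart the clock after such a step, and let $U_m$ and $U'_m$ be the two heights, with $U_0 = h-1$ and $U'_0 = h+1$. Let $\tau$ be the first $m \ge 0$ with $U_m = 0$ or $U_m = U'_m$. The collision can be final only if $U_\tau = 0$.

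By parity the walks cannot cross without meeting, so $0 < U_m < U'_m \le f(v)$ for $m<\tau$. At such times the two increments are conditionally independent, that of $U$ has mean zero, and that of $U'$ has mean zero or, at the tip, equals $-1$. Therefore
\[
M_m \coloneqq U_m(2h-U'_m),
\]
stopped at $\tau$, is a bounded submartingale. If $U_\tau = 0$ then $M_\tau = 0$, and otherwise $M_\tau = U_\tau(2h-U_\tau) \le h^2$. Optional stopping gives $(h-1)^2 \le h^2\,\bP(U_\tau>0)$. Thus $\bP(U_\tau = 0) \le 2/h$, which proves~\eqref{eq:Final}.

By the Markov property and the bound on the degrees, the expected number of final collisions under $\bP_{o,o}$ is at most
\[
\sum_{n \ge 0} \sum_{(v,h) \in V} \bP_o(X_n = (v,h))^2\,\frac{4}{h+1} \le C\sum_{n \ge 0} W(q_n) < \infty.
\]
Hence the number of collisions is $\bP_{o,o}$-almost surely finite. The same follows under every $\bP_{x,x}$, because the pair of walks reaches $(x,x)$ from $(o,o)$ with positive probability.
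\end{proof}

\subsection{A deterministic inequality on the teeth}

\begin{lem}
\label{lem:teeth}
Let $L \ge 2$, and suppose that $S = S(L)$ is a non-empty finite subset of $K(L)$. Then, for every finitely supported $\varphi : V \to \mathbb{R}$,
\begin{equation}
\label{eq:Teeth}
W(\varphi) \le C \log L \left( \frac{\|\varphi\|^2}{L} + |S|\,\varphi(o)^2 + |S|\,L\,\cE(\varphi) \right).
\end{equation}
\end{lem}

\begin{proof}
Let $m_v$ be the maximum of $\varphi(v,h)^2$ over the heights $h<L$ of the tooth at $v$. Splitting the sum at height $L$ gives
\[
W(\varphi) \le \frac{\|\varphi\|^2}{L} + C\log L \sum_{v \in \tilde V} m_v.
\]
Let $v \notin S$, and let $\cE_v(\varphi)$ be the contribution of the edges of its tooth to $\cE(\varphi)$. This tooth has at least $L$ vertices of height less than $L$. By the Cauchy--Schwarz inequality, the values of $\varphi$ at any two of them differ by at most $\sqrt{L\,\cE_v(\varphi)}$. Comparing with the one where $\varphi^2$ is smallest, we get
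\[
m_v \le \frac{2}{L}\sum_{h<L} \varphi(v,h)^2 + 2L\,\cE_v(\varphi).
\]
The teeth are disjoint, so $\sum_{v \notin S} m_v \le 2\|\varphi\|^2/L + 2L\,\cE(\varphi)$.

If $v \in S$, then by~\eqref{eq:Series} the whole tooth is within resistance $2L$ of $o$. So~\eqref{eq:Res} gives $m_v \le 2\varphi(o)^2 + 4L\,\cE(\varphi)$. Adding these bounds and using $|S| \ge 1$ proves~\eqref{eq:Teeth}.
\end{proof}

\subsection{Summation over time}

We now sum the three terms of~\eqref{eq:Teeth}, for $\varphi = u_n$, over the time windows
\[
I_r \coloneqq [t_r,t_{2r}) \cap \bN, \qquad \text{where } t_r \coloneqq r^2|K(r)|, \quad r = 1,2,\dots
\]

\begin{lem}
\label{lem:time}
Suppose that $|S(r)| \le \frac12|K(r)| < \infty$ for all large $r$. Then, for all large integers $r$,
\begin{equation}
\label{eq:Time}
\sum_{n \in I_r} \|u_n\|^2 \le Cr, \qquad \sum_{n \in I_r} u_n(o)^2 \le \frac{C}{|K(r)|}, \qquad \sum_{n \in I_r} \cE(u_n) \le \frac{C}{r|K(r)|}.
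\end{equation}
\end{lem}

\begin{proof}
Consider the truncated Green kernel $g \coloneqq \sum_{n<2t_r} q_n$. It satisfies
\[
\sum_{x \in V} g(x) \le 2t_r \qquad \text{and} \qquad \cE(g) = \langle g,q_0 - q_{2t_r} \rangle \le \langle g,q_0 \rangle = g(o).
\]
There are at least $r|K(r)|/2$ vertices $x = (v,h)$ with $v \in K(r) \setminus S(r)$ and $h \le r$, so one of them has $g(x) \le 4r$. Since $R(o,x) \le 2r$, inequality~\eqref{eq:Res} yields
\[
g(o) \le 4r + \sqrt{2r\,g(o)} \le 5r + \tfrac12 g(o).
\]
Thus $\sum_{n<t_r} a_n \le g(o) \le 10r$. Using this with $2r$ in place of $r$, and then the monotonicity of $(a_n)$, we find
\[
\sum_{n<t_{2r}} a_n \le 20r \qquad \text{and} \qquad a_n \le \frac{20r}{n+1} \quad \text{for } n<t_{2r}.
\]
By~\eqref{eq:Three}, the three sums in~\eqref{eq:Time} are therefore at most
\[
80r, \qquad \sum_{n \ge t_r} \Big(\frac{80r}{n}\Big)^2 \le \frac{Cr^2}{t_r}, \qquad 2a_{t_r} \le \frac{40r}{t_r},
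\]
respectively. It remains to insert the value of $t_r$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
Let $r$ be a large integer and $L = r^{1+\varepsilon}$. Then $o \in S(L)$, and by~\eqref{eq:ST} both Lemma~\ref{lem:teeth} and Lemma~\ref{lem:time} apply. Since $0 \le q_n \le u_n$ and $L \ge r$, they give
\begin{equation}
\label{eq:Window}
\sum_{n \in I_r} W(q_n) \le C\log L \left( \frac{r}{L} + \frac{L}{r} \cdot \frac{|S(L)|}{|K(r)|} \right).
\end{equation}
By~\eqref{eq:ST}, the right-hand side is at most $Cr^{-\varepsilon}\log r$, which is summable over $r = 2^j$. The windows $I_{2^j}$ with $j$ large cover all but finitely many times. Hence $\sum_n W(q_n) < \infty$, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Collisions on combs over fractal graphs}
\label{sec:Fractal}

As in~\cite{DNS}, let $\alpha \in [1,2]$ and $\beta \in [2,\alpha+1]$ satisfy $\beta>\alpha$. Let $\tilde G$ have bounded degree, and assume that for all $v,w \in \tilde V$ and $k \ge 1$,
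\begin{gather}
\label{eq:VG}\tag{VG}
ck^\alpha \le |\{z \in \tilde V : d_{\tilde G}(v,z) \le k\}| \le Ck^\alpha, \\
\label{eq:RG}\tag{RG}
c\,d_{\tilde G}(v,w)^{\beta-\alpha} \le \tilde R(v,w) \le C\,d_{\tilde G}(v,w)^{\beta-\alpha}.
\end{gather}
By~\cite[Lemma 2.2]{BCK}, these assumptions imply
\begin{equation}
\label{eq:BCK}
\tilde R(o,B_k^c) \ge ck^{\beta-\alpha}, \qquad k \ge 1.
\end{equation}

\begin{thm}
\label{theo:fractal}
Let $\tilde G$ be as above, $\gamma>0$, and $f(v) = \lfloor d_{\tilde G}(o,v)^\gamma \rfloor$. Then $\Comb(\tilde G,f)$ has
\begin{enumerate}
\item the infinite collision property if $\gamma \le \beta-\alpha$;
\item the finite collision property if $\gamma > \beta-\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\theta = \beta-\alpha$. If $\gamma \le \theta$, then~\eqref{eq:RG} gives $f(v) + \tilde R(o,v) \le Ck^\theta$ on $B_{k+1}$. So (1) follows from~\eqref{eq:BCK} and Lemma~\ref{lem:infinite}.

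If $\gamma>\theta$, choose $\varepsilon>0$ so small that $\delta \coloneqq 1/\theta - (1+\varepsilon)/\gamma > 2\varepsilon$. By~\eqref{eq:RG}, the set $K(r)$ is finite and contains the ball around $o$ of radius $cr^{1/\theta}$. The set $S(r^{1+\varepsilon})$ lies in the ball of radius $Cr^{(1+\varepsilon)/\gamma}$. For large $r$ the second ball is contained in the first, and by~\eqref{eq:VG} the ratio of their volumes is at most $Cr^{-\alpha\delta} \le r^{-2\varepsilon}$. This is~\eqref{eq:ST}, and Theorem~\ref{theo:criterion} gives (2).
\end{proof}

\section{Collisions on the comb over \texorpdfstring{$\bZ^2$}{Z2}}
\label{sec:2d}

We treat at once every infinite connected subgraph $\tilde G$ of $\bZ^2$ that contains $o=0$ and satisfies
\begin{equation}
\label{eq:LR}\tag{LR}
\tilde R(o,v) \le C\log(|v|+2), \qquad v \in \tilde V,
\end{equation}
where now $|v| = \|v\|_\infty$. For $\bZ^2$ itself this bound is classical, see~\cite[Proposition 2.15]{LP}.

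\begin{thm}
\label{theo:2d}
Let $\tilde G$ be $\bZ^2$, or any subgraph as above. Let $\gamma>0$ and $f(v) = \lfloor \log^\gamma(|v| \vee 1) \rfloor$. Then $\Comb(\tilde G,f)$ has
\begin{enumerate}
\item the infinite collision property if $\gamma \le 1$;
\item the finite collision property if $\gamma > 1$.
\end{enumerate}
\end{thm}

\begin{proof}
For $0 \le j \le k$, the edges from $B_j$ to $B_j^c$ separate $o$ from $B_k^c$. These cutsets are disjoint and have at most $8j+4$ elements. The Nash-Williams inequality thus gives
\begin{equation}
\label{eq:NW}
\tilde R(o,B_k^c) \ge \sum_{j=0}^k \frac{1}{8j+4} \ge c\log(k+2).
\end{equation}
If $\gamma \le 1$, then $f(v) + \tilde R(o,v) \le C\log(k+2)$ on $B_{k+1}$, and Lemma~\ref{lem:infinite} proves (1).

If $\gamma>1$, choose $\varepsilon \in (0,\gamma-1)$ and let $r$ be large. The set $K(r)$ is finite by~\eqref{eq:NW}. By~\eqref{eq:LR} it contains all $v \in \tilde V$ with $|v| \le e^{cr}$. There are at least $e^{cr}$ such vertices, because $\tilde G$ is infinite and connected. On the other hand, every $v \in S(r^{1+\varepsilon})$ satisfies
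\[
|v| \le \exp\big((r^{1+\varepsilon}+1)^{1/\gamma}\big) = e^{o(r)}.
\]
Hence $S(r^{1+\varepsilon}) \subseteq K(r)$ and $|S(r^{1+\varepsilon})| \le e^{o(r)} \le r^{-2\varepsilon}|K(r)|$. Theorem~\ref{theo:criterion} gives (2).
\end{proof}

\begin{obs}
The argument yields slightly more. Suppose only that $f(v) \ge \log|v|\,(\log\log|v|)^\kappa$ for large $|v|$, with $\kappa>2$. In the proof of Theorem~\ref{theo:criterion}, take $L = r\log^b r$ with $2<b<\kappa$. Every $v \in S(L)$ still satisfies $|v| \le e^{o(r)}$, so~\eqref{eq:Window} holds, and its right-hand side is at most $C\log^{1-b} r$. This is summable over $r = 2^j$, so the comb has the finite collision property. We do not address whether the exponent $2$ is sharp here, as it is over $\bZ$ by~\cite{CC,DNNS}.
\end{obs}

\section{Collisions on combs over percolation clusters}
\label{sec:Perc}

Consider Bernoulli bond percolation on $\bZ^2$ with parameter $p>\frac12$. Let $\cC_\infty$ be the infinite open cluster, and $\cC^n$ the largest open cluster of the box $[-n,n]^2$. We use the following from~\cite[Theorem 1.1, Lemma 2.1 and Remark 2.2]{Abe}: for $p \in (\frac12,1)$ there is $C = C(p)$ such that almost surely, for all large $n$,
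\begin{equation}
\label{eq:Abe}
\begin{minipage}{0.8\textwidth}
the effective resistance in the graph $\cC^n$ between any two of its vertices is at most $C\log n$, and $\cC^n$ contains every open path in $[-n,n]^2$ of $\ell^\infty$-diameter larger than $C\log n$.
\end{minipage}
\end{equation}

\begin{thm}
\label{theo:perc}
Let $p \in (\frac12,1]$. Almost surely on $\{0 \in \cC_\infty\}$, for every $\gamma>0$, the graph $\Comb(\cC_\infty,f)$ with $f(v) = \lfloor \log^\gamma(\|v\|_\infty \vee 1) \rfloor$ has
\begin{enumerate}
\item the infinite collision property if $\gamma \le 1$;
\item the finite collision property if $\gamma > 1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{theo:2d}, it suffices to check~\eqref{eq:LR} for $p<1$. Fix a configuration with $0 \in \cC_\infty$, and $n_0 \ge 2$ such that~\eqref{eq:Abe} and $n/2 > C\log n$ hold for all $n \ge n_0$. Given $v \in \cC_\infty$, put $n = \max\{2|v|,n_0\}$. Both $0$ and $v$ are joined to the boundary of $[-n,n]^2$ by open paths inside this box, of diameter at least $n/2$. So both lie in $\cC^n$, which is therefore a subgraph of $\cC_\infty$. Rayleigh monotonicity and~\eqref{eq:Abe} give $\tilde R(0,v) \le C\log n$. This is~\eqref{eq:LR}, with a constant depending on $p$ and $n_0$.
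\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
Y.~Abe.
\newblock Effective resistances for supercritical percolation clusters in boxes.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51(3):935--946, 2015. arXiv:1306.5580.

\bibitem{Barlow}
M.~Barlow.
\newblock Random walks on supercritical percolation clusters.
\newblock {\em Ann. Probab.}, 32(4):3024--3084, 2004.

\bibitem{Barbook}
M.~Barlow.
\newblock {\em Random walks and heat kernels on graphs}.
\newblock Cambridge University Press, Cambridge, 2017.

\bibitem{BCK}
M.~Barlow, T.~Coulhon, and T.~Kumagai.
\newblock Characterization of sub-{G}aussian heat kernel estimates on strongly recurrent graphs.
\newblock {\em Comm. Pure Appl. Math.}, 58(12):1642--1677, 2005.

\bibitem{BPS}
M.~Barlow, Y.~Peres, and P.~Sousi.
\newblock Collisions of random walks.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48(4):922--946, 2012.

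\bibitem{CC}
X.~Chen and D.~Chen.
\newblock Some sufficient conditions for infinite collisions of simple random walks on a wedge comb.
\newblock {\em Electron. J. Probab.}, 16:1341--1355, 2011.

\bibitem{DNNS}
U.~De~Ambroggio, J.~Ng, M.~Nitzschner, and C.~Scali.
\newblock On the phase transition for the number of collisions on comb graphs.
\newblock Preprint, arXiv:2609.05343, 2026.

\bibitem{DNS}
U.~De~Ambroggio, M.~Nitzschner, and C.~Scali.
\newblock Collisions of random walks on comb graphs with a planar base.
\newblock Preprint, arXiv:2508.19814, 2025.

\bibitem{KP}
M.~Krishnapur and Y.~Peres.
\newblock Recurrent graphs where two independent random walks collide finitely often.
\newblock {\em Electron. Comm. Probab.}, 9:72--81, 2004.

\bibitem{KM}
T.~Kumagai and J.~Misumi.
\newblock Heat kernel estimates for strongly recurrent random walk on random media.
\newblock {\em J. Theoret. Probab.}, 21(4):910--935, 2008.

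\bibitem{LP}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on trees and networks}.
\newblock Cambridge University Press, New York, 2016.

\end{thebibliography}

\end{document}
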